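\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ap}{\alpha'}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Central charge and a parametrically small cosmological constant in the bosonic string landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central charge deficit of the bosonic string acts as a cosmological term. This gives a lower-dimensional Einstein theory only if the dilaton is stabilized and the deficit is small compared with the Kaluza-Klein scale. We construct an infinite landscape in which both conditions hold. On a Calabi-Yau threefold with Kalb-Ramond flux, the one-loop flux term of the $\beta$-functions can be balanced against the two-loop curvature term. We prove that the balance extends to a conformal sigma model to all loop orders. Its central charge is $c_X=6-O(Q^{-2})$, with an explicit coefficient, where $Q$ is the squared norm of the flux. The resulting tree-level $AdS_3$ vacua have $\Lambda=(c_X-6)/6\ap$ and $|\Lambda|/m_{KK}^2=O(Q^{-1})$. They are smooth and contain no orientifolds or smeared sources. If $h^{1,1}=1$, as for the quintic, the dilaton and all metric moduli of the threefold are massive. The bosonic tachyon is set to zero throughout.
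\end{abstract}

\noindent Keywords: cosmological constant, central charge, string landscape, scale separation

\section{Introduction}

In general relativity the cosmological constant is a free parameter, and observation shows that it is tiny in comparison with every microscopic scale \cite{carroll}. A theory with extra dimensions meets this problem in a sharp form. A vacuum looks lower-dimensional only if $|\Lambda|$ is much smaller than the squared mass $m_{KK}^2$ of the lightest Kaluza-Klein mode. This property is called scale separation, and obtaining it under parametric control is a long-standing problem of string theory \cite{review}.

In string theory the space-time equations express conformal invariance of a world-sheet sigma model \cite{CFMP}. A mismatch of the central charge enters them as a constant term $\tilde c$ in the Lagrangian. Nikoli\'c \cite{nik} used this to interpret the cosmological constant of the bosonic string as a linear function of the Virasoro central charge. That analysis is at one loop and takes the dilaton to be constant by assumption. It also leaves the size of $\tilde c$ open, and generically $\tilde c$ is of order $1/\ap$. One can make $\tilde c$ small by compactifying on a large three-sphere with flux, but then $m_{KK}^2$ is just as small.

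There is a general obstacle here. Gautason, Schillo, Van Riet and Williams \cite{GSVW} argued that scale separation requires negative tension objects or higher-derivative corrections, provided that the internal curvature estimates $m_{KK}$. The standard parametric constructions use smeared orientifold planes \cite{DGKT}. The work closest to ours is by Tringas and Wrase \cite{TW}. They found supersymmetric $AdS_3$ vacua of the heterotic string with $H$-flux on an orbifold of a nilmanifold, where gravitational instantons replace the orientifolds. They solve the leading equations with these instantons smeared, and they point to a world-sheet description as a possible refinement. The idea that a curvature-squared term can supply the negative tension is taken from these papers.

In this paper we realize the mechanism of \cite{nik} to all loop orders, with the dilaton fixed by its own equation and with scale separation. Let $X$ be a simply connected Calabi-Yau threefold with a K\"ahler class $J$ such that $c_2(X)$ is proportional to $J^2$. This is automatic when $h^{1,1}=1$. Put $\rho=(c_2\cdot J)^3/J^3$. We show that for infinitely many quantized fluxes, of squared Hodge norm $Q$, the sigma model on $X$ is conformal to all orders in $1/Q$. The bosonic string then has a vacuum $AdS_3\times X\times T^{17}$ with
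\begin{equation}\label{main}
\Lambda=\frac{c_X-6}{6\ap}=-\frac{16\rho}{9\pi^2\ap Q^2}\left[1+O(Q^{-1})\right],\qquad
\frac{|\Lambda|}{m_{KK}^2}=O(Q^{-1})\, .
\end{equation}
The first equality follows from the known $SL(2,\mathbb R)$ model once the internal theory exists. What is new is the existence of these internal theories, their central charge, and the hierarchy. We know of no earlier scale-separated $AdS$ background that has been shown to be conformal to all orders in $\ap$.

Section 2 collects the known facts that we need. Section 3 proves an all-loop existence criterion for flux on a compact Ricci-flat manifold, and Section 4 verifies it on Calabi-Yau threefolds. Section 5 derives the cosmological constant and the masses. We close with the limitations of the result.

\section{Effective action and conformal invariance at all loops}

Consider the sigma model with metric $G_{\mu\nu}$, dilaton $\Phi$ and field strength $H=dB$ on a $D$-dimensional target, tensored with a decoupled conformal theory of central charge $c'$. The periods of $H$ lie in $4\pi^2\ap\mathbb Z$. We write $H^2=H_{\mu\nu\rho}H^{\mu\nu\rho}$ and $\Riem^2=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. The tree-level action is
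\begin{equation}\label{S}
S=\int d^Dx\sqrt{|G|}\,e^{-2\Phi}\Big[\tilde c+R+4(\partial\Phi)^2-\frac{1}{12}H^2+\frac{\ap}{4}\Riem^2+\dots\Big],
\qquad \tilde c=\frac{2(26-D-c')}{3\ap}\, .
\end{equation}
We use three standard results of sigma model perturbation theory \cite{CP,osborn,tseytlin,MT}.
\begin{enumerate}
\item[(a)] In a suitable scheme, the Weyl anomaly vanishes to all orders in $\ap$ if the background is a stationary point of $S$.
\item[(b)] The $l$-loop term of the Lagrangian is $\ap^{\,l-1}$ times a covariant scalar with $2l$ derivatives. It is a polynomial in the curvature, $H$, $\partial\Phi$ and their covariant derivatives, and it is even in $H$. The two-loop terms not shown in (\ref{S}) all contain $H$.
\item[(c)] If a background on a compact $n$-dimensional manifold is stationary for $S$ with $\tilde c$ replaced by a constant $-\lambda$, then its sigma model is conformal, with central charge
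\begin{equation}\label{cl}
c=n-\tfrac32\,\ap\lambda\, .
\end{equation}
\end{enumerate}
In particular, the central charge of a conformal background is constant at every loop order \cite{CP}. No further information about the higher loops will be needed.

Let us first see when a constant dilaton can give an Einstein space-time. For constant $\Phi$ the one-loop equations imply
\begin{equation}
R_{\mu\nu}=\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma},\qquad H^2=-6\tilde c\, .
\end{equation}
Suppose that $R_{\mu\nu}=\kappa G_{\mu\nu}$ in Lorentzian signature with $D\geq3$. In an orthonormal frame put $E=H_{0ij}H_{0ij}\geq0$ and $M=H_{ijk}H_{ijk}\geq0$. The $00$ equation gives $E=-4\kappa$, and the spatial trace gives $M-2E=4\kappa(D-1)$. Hence
\begin{equation}
M+(D-3)E=0\, .
\end{equation}
For $D\geq4$ this forces $H=0$ and $\kappa=\tilde c=0$. For $D=3$ we have $H^2=-3E$, so that $R_{\mu\nu}=2\Lambda G_{\mu\nu}$ with $\Lambda=-\tilde c/4\leq0$. This is half of the value $-\tilde c/2$ read off from the action in \cite{nik}, because the flux also contributes vacuum energy. So the place to look for a nonzero cosmological constant is $AdS_3$. Related obstructions in higher dimensions hold to all orders for the heterotic string \cite{nogo}.

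The $AdS_3$ solution is known exactly. It is the $SL(2,\mathbb R)$ Wess-Zumino-Witten model at level $k>2$, with central charge $3+6/(k-2)$ \cite{ads3}. The level is not quantized. A scalar whose internal vertex operator has weight $1+\ap m^2/4$ is dual to a boundary operator of dimension $\Delta$, where $\Delta(\Delta-2)=\ap(k-2)m^2$. We define the $AdS$ radius by the usual relation $\Delta(\Delta-2)=m^2L^2$, so that $L^2=\ap(k-2)$. If the internal theory has central charge $c_{int}<23$, cancellation of the anomaly gives
\begin{equation}\label{exact}
\Lambda\equiv-\frac1{L^2}=\frac{c_{int}-23}{6\ap}\, .
\end{equation}
Thus the linear relation is exact in $\ap$. It remains to find internal theories for which $23-c_{int}$ is positive and much smaller than $\ap m_{KK}^2$.

\section{Adding flux to a Ricci-flat background}

The order-by-order correction of a Ricci-flat metric goes back to Nemeschansky and Sen \cite{NS}, who treated the supersymmetric model. In the bosonic model the two-loop term obstructs the correction. We now show how flux removes this obstruction. Following \cite{perelman,tseytlin}, we treat $\lambda$ as the Lagrange multiplier for the weighted volume.

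\subsection{Large flux expansion}

Let $X$ be a closed, connected, oriented $n$-manifold. Let $g_s$ be a smooth family of Ricci-flat metrics on $X$, with $s$ in an open subset of $\mathbb R^r$. Denote by $\mathcal K_s$ the kernel of the Lichnerowicz operator of $g_s$,
\[
\Delta_Lv_{ab}=-\nabla^2v_{ab}-2R_{acbd}v^{cd}.
\]
We assume that the family is \emph{complete}. By this we mean that $\dim\mathcal K_s=r$ for all $s$, and that the $L^2$ projections of the tensors $\partial g_s/\partial s^i$ span $\mathcal K_s$.

On a Ricci-flat manifold the divergence intertwines $\Delta_L$ with the Hodge Laplacian, and harmonic one-forms are parallel \cite{besse}. A divergence is orthogonal to every parallel one-form, so it vanishes if it is harmonic. It follows that the elements of $\mathcal K_s$ are divergence-free. It also follows that $\Delta_L$ is invertible on the space $\mathcal S_s$ of divergence-free symmetric tensors orthogonal to $\mathcal K_s$. Let $\Pi_s$ be the orthogonal projection onto $\mathcal S_s$. It annihilates Lie derivatives of $g_s$, and in particular Hessians of functions. The projection, the inverse of $\Delta_L$ and the Green operators on forms depend smoothly on $s$, because the relevant kernels have constant dimension.

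Fix a class $\gamma\in H^3(X,\mathbb R)$ and a large number $N$, and set
\begin{equation}\label{scale}
G=\ap N^2g,\quad H=\ap Nh,\quad [h]=4\pi^2\gamma,\quad f=2\Phi,\quad \eps=N^{-2},\quad \ap\lambda=\eps\mu\, .
\end{equation}
The flux is quantized when $N\gamma$ is integral. By (b), an $l$-loop term with $2p$ factors of $H$ equals $\eps^{l+p}/\ap$ times the same scalar built from $g$, $h$ and $f$. Up to a constant factor the action therefore becomes
\begin{equation}\label{I}
I=\int_Xe^{-f}\big(\mathcal L_0+\eps\mathcal L_1+\eps^2\mathcal L_2+\dots-\mu\big)\,dV ,
\end{equation}
where each $\mathcal L_j$ has finitely many terms, and
\begin{equation}
\mathcal L_0=R+|\nabla f|^2,\qquad \mathcal L_1=\tfrac14\Riem^2-\tfrac1{12}h^2 .
\end{equation}
The scaling (\ref{scale}) puts the one-loop flux term and the two-loop curvature term at the same order. All remaining terms are smaller.

Under the variations $\delta g=v$, $\delta f=\frac12\tr v+\varphi$ and $\delta h=d\beta$ we have
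\begin{equation}\label{var}
\delta I=-\int_Xe^{-f}\Big[A^{ab}v_{ab}+C\varphi+\frac{\eps}{6}\Theta^{abc}(d\beta)_{abc}\Big]dV .
\end{equation}
Here $\Theta=h+O(\eps)$ is a three-form, and
\begin{equation}
A=\Ric+\nabla\nabla f+O(\eps),\qquad C=R+2\nabla^2f-|\nabla f|^2-\mu+O(\eps)\, .
\end{equation}
The conditions for conformal invariance are
\begin{equation}\label{eom}
A=0,\qquad C=0,\qquad d(e^{-f}*\Theta)=0\, .
\end{equation}
A constant shift of $f$ preserves them, so we may also impose $\int e^{-f}dV=1$. We solve these equations as formal power series in $\eps$ whose coefficients are smooth tensors on $X$.

\subsection{Solving for the massive modes}

For each $s$, let $h_s$ be the $g_s$-harmonic form in the class $4\pi^2\gamma$, and let $f_s=\log\Vol(g_s)$. We look for series
\begin{equation}\label{series}
g=g_s+\sum_{j\geq1}\eps^jv_j,\quad f=f_s+\sum_{j\geq1}\eps^jf_j,\quad h=h_s+\sum_{j\geq1}\eps^jdb_j,\quad \mu=\sum_{j\geq1}\eps^j\mu_j ,
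\end{equation}
with $v_j\in\mathcal S_s$, that satisfy the weaker system
\begin{equation}\label{proj}
\Pi_sA=0,\qquad C=0,\qquad d(e^{-f}*\Theta)=0,\qquad \int_X e^{-f}dV=1\, .
\end{equation}
It holds at order $\eps^0$. Suppose that it holds through order $\eps^{j-1}$, and put $\varphi_j=f_j-\frac12\tr v_j$. For divergence-free $v$, the linearized curvatures at $g_s$ are
\[
\delta\Ric=\tfrac12\Delta_Lv-\tfrac12\nabla\nabla\tr v,\qquad \delta R=-\nabla^2\tr v .
\]
The coefficients of $\eps^j$ in $A$ and $C$ are therefore
\begin{equation}
\tfrac12\Delta_Lv_j+\nabla\nabla\varphi_j+a_j,\qquad 2\nabla^2\varphi_j-\mu_j+u_j .
\end{equation}
The sources $a_j$ and $u_j$ involve only coefficients of order less than $j$. They do not involve $b_j$, because $h$ first appears in $\mathcal L_1$.

The first equation of (\ref{proj}) gives $v_j=-2\Delta_L^{-1}\Pi_sa_j$. In the second we take $\mu_j$ to be the average of $u_j$, and then solve the Poisson equation for $\varphi_j$. The last equation fixes the additive constant in $\varphi_j$. The third equation now has the form
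\[
d*_sdb_j=d\eta_j ,
\]
where the form $\eta_j$ is already known. By the Hodge decomposition it determines $db_j$ uniquely. This completes the induction, and all coefficients depend smoothly on $s$ and $\gamma$.

\subsection{Fixing the moduli}

A constant shift of $f$ multiplies $I$ by a constant. Hence $C=0$ implies $I=0$, that is,
\[
\mu=\int_X e^{-f}(\mathcal L_0+\eps\mathcal L_1+\dots)\,dV .
\]
The integral of $e^{-f}\mathcal L_0$ and its first variation both vanish at $(g_s,f_s)$, so this integral is $O(\eps^2)$. We obtain
\begin{equation}\label{W}
\mu(s,\eps)=\eps W(s)+O(\eps^2),\qquad
W(s)=\frac1{\Vol(g_s)}\int_X\Big(\frac14\Riem^2-\frac1{12}h_s^2\Big)dV_{g_s}\, .
\end{equation}
Next we differentiate the identity $I=0$ with respect to $s^i$. The form $\partial_ih$ is exact, since the class of $h$ is fixed. Using (\ref{var}) and (\ref{proj}) we find
\begin{equation}\label{dmu}
\partial_i\mu=-\int_Xe^{-f}A^{ab}\,\partial_ig_{ab}\,dV .
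\end{equation}

Assume that $W$ has a nondegenerate critical point $s_0$, and consider the equations $\partial_i(\mu/\eps)=0$ for $s(\eps)=s_0+\eps s_1+\eps^2s_2+\cdots$. At order $\eps^j$ they say that the Hessian of $W$ applied to $s_j$ equals a known vector, so they have a unique solution. We substitute $s(\eps)$ into (\ref{series}) and expand again in $\eps$.

We claim that now $A=0$. Apply (\ref{var}) to the infinitesimal diffeomorphism generated by a vector field $\zeta$. It leaves $I$ invariant and changes $h$ by the exact form $d\iota_\zeta h$. Since the dilaton and flux equations hold, this gives
\begin{equation}\label{bianchi}
\nabla^a(e^{-f}A_{ab})=0\, .
\end{equation}
Suppose that $A\neq0$, and let $A_*$ be its first nonzero coefficient. By (\ref{bianchi}), $A_*$ is divergence-free for $g_{s_0}$. By (\ref{proj}), $\Pi_{s_0}A_*=0$. Hence $A_*\in\mathcal K_{s_0}$. By (\ref{dmu}), $A_*$ is orthogonal to every $\partial_ig_s$ at $s_0$. Completeness of the family then gives $A_*=0$, which is a contradiction. So all the equations (\ref{eom}) hold, and (\ref{cl}) gives the following.

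\medskip\noindent\textbf{Result 1.} \emph{Let $s_0$ be a nondegenerate critical point of the function (\ref{W}) on a complete family of Ricci-flat metrics. Then there is a background with flux $N\gamma$ and leading metric $\ap N^2g_{s_0}$ whose sigma model is conformal to all orders in $1/N^2$. Its central charge is}
\begin{equation}\label{cW}
c=n-\frac{3W(s_0)}{2N^4}+O(N^{-6})\, .
\end{equation}

The condition $dW(s_0)=0$ is also necessary for a solution in powers of $\eps$ with leading terms $(g_{s_0},f_{s_0},h_{s_0})$. To see this, vary $I$ at such a solution in the direction $(\partial_ig_s,\partial_if_s,\partial_ih_s)$. This direction is tangent to a family of critical points of $\int e^{-f}\mathcal L_0\,dV$, so it lies in the kernel of the Hessian of that functional. It also preserves $\int e^{-f}dV$. The only term left at order $\eps$ is $\partial_iW(s_0)$.

At one loop the term $\Riem^2$ is absent. For $\gamma\neq0$ the function $W$ is then strictly monotonic under rescalings of the metric. The solutions constructed below are therefore invisible in the one-loop approximation.

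\section{The Calabi-Yau landscape}

Let $X$ be a simply connected compact K\"ahler threefold with trivial canonical bundle, so that $b_1=h^{2,0}=0$. Its Ricci-flat K\"ahler metrics form a smooth local family, labelled by the K\"ahler class $J\in H^2(X,\mathbb R)$ and the complex structure moduli $z^a$ \cite{yau}. The kernel of $\Delta_L$ has real dimension $h^{1,1}+2h^{2,1}$ and is spanned by these deformations \cite{besse,CdO}. The family is therefore complete.

For a Ricci-flat K\"ahler metric, Chern-Weil theory gives \cite{besse}
\begin{equation}
\int_X\Riem^2\,dV=32\pi^2\,c_2\cdot J,\qquad \Vol=\tfrac16J^3 .
\end{equation}
The normalization can be checked on $K3\times T^2$, where the first identity reduces to the Gauss-Bonnet formula. The metric is not flat, so $c_2\cdot J>0$.

All harmonic three-forms are primitive, because $b_5=0$. The squared Hodge norm $q=\int\gamma\wedge*\gamma$ of the harmonic representative of $\gamma$ then depends on $z$ but not on $J$. Since $\frac1{12}\int h_s^2\,dV=8\pi^4q$, we obtain
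\begin{equation}\label{WCY}
W(J,z)=48\pi^2\,\frac{c_2\cdot J-\pi^2q(z)}{J^3}\, .
\end{equation}

\subsection{Complex structure moduli}

The function $q(z)$ is the black hole potential of the attractor mechanism, and its relevant critical points are known \cite{FGK}. We recall the computation because we need the Hessian. Let $\Omega(z)$ be the holomorphic three-form, and put
\[
e^{-K}=i\int\Omega\wedge\bar\Omega,\qquad w=\int\gamma\wedge\Omega,\qquad D_a=\partial_a+\partial_aK .
\]
The classes $D_a\Omega$ are a basis of $H^{2,1}$, with Gram matrix $e^{-K}K_{a\bar b}$. Here $K_{a\bar b}$ is the positive definite Weil-Petersson metric \cite{CdO}. The Hodge decomposition of $\gamma$ gives
\begin{equation}
q=2e^K\big(|w|^2+K^{a\bar b}D_aw\,\overline{D_bw}\big)\, .
\end{equation}

Suppose that $\gamma\neq0$ lies in $H^{3,0}\oplus H^{0,3}$ at $z=0$. Rescale $\Omega$ by a holomorphic function so that $K=K(0)+K_{a\bar b}z^a\bar z^b+O(|z|^3)$. At $z=0$ the first and second derivatives of $\Omega$ then pair to zero with $\bar\Omega$. By Griffiths transversality they also pair to zero with $\Omega$. Thus
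\[
w=w(0)+O(|z|^3),\qquad D_aw=w(0)K_{a\bar b}\bar z^b+O(|z|^2),
\]
and consequently
\begin{equation}\label{q}
q(z)=q_0\big[1+2K_{a\bar b}z^a\bar z^b+O(|z|^3)\big],\qquad q_0=q(0)\, .
\end{equation}

There are many integral classes of this kind \cite{moore}. Consider the map $(t,z)\mapsto\mathrm{Re}\,(t\,\Omega(z))$ with $t\in\mathbb C^*$. The image of its differential is $\mathrm{Re}\,(H^{3,0}\oplus H^{2,1})=H^3(X,\mathbb R)$, and both spaces have real dimension $b_3$. The map is therefore a local diffeomorphism, and it commutes with positive rescalings. Restrict $z$ to a small ball and the phase of $t$ to a small interval. The image is an open cone $\mathcal C\subset H^3(X,\mathbb R)$, and each class in $\mathcal C$ is of type $(3,0)+(0,3)$ at its own point $z$.

For an integral class $\Gamma\in\mathcal C$, let $Q$ be its squared Hodge norm at that point. We take
\begin{equation}
N=\sqrt Q,\qquad \gamma=\Gamma/N,\qquad\text{so that}\quad q_0=1\, .
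\end{equation}
These classes $\gamma$ stay in a compact set. The coefficients of Section 3 depend smoothly on $\gamma$, so each of them is bounded uniformly in $\Gamma$. The number of classes with $Q\leq Q_{max}$ is the number of lattice points in a dilated region, and it grows like $Q_{max}^{b_3/2}$.

\subsection{K\"ahler moduli}

Varying (\ref{WCY}) with respect to $J$ gives the equation
\[
(J^3)\,c_2=3(c_2\cdot J-\pi^2q)\,J^2\qquad\text{in }H^4(X,\mathbb R).
\]
Pairing it with $J$ shows that it is equivalent to
\begin{equation}\label{J}
c_2=\frac{c_2\cdot J}{J^3}\,J^2,\qquad c_2\cdot J=\frac{3\pi^2}{2}\,q\, .
\end{equation}
The first condition concerns only the ray of $J$. We assume that it holds, as it always does for $h^{1,1}=1$. The ray remains K\"ahler for nearby complex structures, because $h^{2,0}=0$. The second condition selects one class $J_0$ on the ray. With $q=1$ and the scale-invariant number $\rho=(c_2\cdot J)^3/J^3$, the critical value is
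\begin{equation}\label{W0}
W_0=16\pi^2\,\frac{c_2\cdot J_0}{J_0^3}=\frac{64\rho}{9\pi^2}>0\, .
\end{equation}

To find the Hessian, write $J=e^{2\sigma}(J_0+\xi)$ with $J_0^2\cdot\xi=0$. By (\ref{J}) we also have $c_2\cdot\xi=0$, and therefore
\begin{equation}
\frac W{W_0}=\big(3e^{-4\sigma}-2e^{-6\sigma}q(z)\big)\frac{J_0^3}{(J_0+\xi)^3}\, .
\end{equation}
The harmonic form $\xi$ is primitive and of type $(1,1)$, so $*\xi=-J_0\wedge\xi$. Put $|\xi|^2=\Vol^{-1}\int\xi\wedge*\xi$. Then $(J_0+\xi)^3/J_0^3=1-\frac12|\xi|^2+O(\xi^3)$. Together with (\ref{q}) this gives
\begin{equation}\label{hess}
\frac W{W_0}=1-12\sigma^2-4K_{a\bar b}z^a\bar z^b+\tfrac12|\xi|^2+\text{cubic terms}.
\end{equation}
The critical point is nondegenerate, so Result 1 applies.

\medskip\noindent\textbf{Result 2.} \emph{Let $X$ be a simply connected Calabi-Yau threefold with a K\"ahler class $J$ such that $c_2(X)$ is proportional to $J^2$. For the integral fluxes $\Gamma\in\mathcal C$, the bosonic sigma model on $X$ has a background that is conformal to all orders in $1/Q$. At leading order the metric is Ricci-flat, with K\"ahler class $J_G=\ap QJ_0$ obeying $c_2\cdot J_G=\frac32\pi^2\ap Q$. The central charge is}
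\begin{equation}\label{cX}
c_X=6-\frac{32\rho}{3\pi^2Q^2}+O(Q^{-3})\, .
\end{equation}

For the quintic, the hyperplane class has $J^3=5$ and $c_2\cdot J=50$. Hence $\rho=25000$ and
\[
c_X=6-\frac{800000}{3\pi^2Q^2}+O(Q^{-3}).
\]

\section{Space-time aspects}

\subsection{The cosmological constant}

Compactify the 26-dimensional string to $d$ dimensions, $2\leq d\leq20$, on $X\times T^{20-d}$. We keep the torus of string size. It can be replaced by any fixed compact conformal theory of the same central charge. Central charges add, so the $d$-dimensional fields obey the equations of (\ref{S}) with
\begin{equation}\label{ct}
\tilde c=\frac{2(6-c_X)}{3\ap}=\lambda=\frac{64\rho}{9\pi^2\ap Q^2}\left[1+O(Q^{-1})\right].
\end{equation}

The internal metric is $\ap Q$ times a metric that approaches $g_{s_0}$. The flux, the dilaton gradient and the higher-derivative terms are all small in Kaluza-Klein units. At leading order the Kaluza-Klein masses of $G$, $B$ and $\Phi$ are therefore given by the Hodge and Lichnerowicz operators of $g_{s_0}$. These operators are nonnegative; for $\Delta_L$ this follows from the parallel spinor \cite{DWW}. Let $\nu$ be their smallest nonzero eigenvalue. It is bounded below on our compact set of metrics, and
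\begin{equation}\label{KK}
m_{KK}^2=\frac{\nu}{\ap Q}\,[1+o(1)],\qquad \tilde c\ll m_{KK}^2\ll\frac1{\ap}\, .
\end{equation}
In each of these dimensions, the action of \cite{nik} with its central charge term thus becomes part of a controlled low-energy theory.

For $d=3$ the internal central charge is $c_{int}=17+c_X<23$. We tensor the internal theory with the $SL(2,\mathbb R)$ model at the level given by $k-2=6/(6-c_X)$. The total central charge is 26. Equations (\ref{exact}), (\ref{cX}) and (\ref{KK}) now give the statement announced in (\ref{main}).

\medskip\noindent\textbf{Result 3.} \emph{For $X$ and $\Gamma$ as in Result 2, the bosonic string has a tree-level background $AdS_3\times X\times T^{17}$ that is conformal to all orders in $\ap$, with}
\begin{equation}
\Lambda=\frac{c_X-6}{6\ap}=-\frac{16\rho}{9\pi^2\ap Q^2}\left[1+O(Q^{-1})\right],\qquad
\frac{|\Lambda|}{m_{KK}^2}=\frac{16\rho}{9\pi^2\nu\,Q}\,[1+o(1)]\, .
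\end{equation}

The $AdS$ radius grows like $Q$, while the diameter of $X$ grows like $Q^{1/2}$. By the count in Section 4.1, the number of fluxes in $\mathcal C$ with $\ap|\Lambda|\geq\delta$ grows like $\delta^{-b_3/4}$ as $\delta\to0$. For the quintic $b_3=204$, and this is $\delta^{-51}$.

\subsection{Dilaton and moduli masses}

It remains to see that the dilaton is held constant dynamically. We compute the masses at leading order in $1/Q$. Define the three-dimensional dilaton $\psi$ by $e^{-\psi}\propto\int_X e^{-2\Phi}\sqrt G$.

The kinetic term of the metric moduli is one quarter of the average of $|\partial g|^2$ over $X$ \cite{CdO}. Their potential is obtained by eliminating the massive modes, which was done in Section 3.2. It is $-\lambda W/W_0$. Keeping the kinetic terms to quadratic order, the reduced Lagrangian is
\begin{equation}\label{red}
\sqrt{-G}\,e^{-\psi}\Big[R+(\partial\psi)^2-\frac{H^2}{12}-6(\partial\sigma)^2-2K_{a\bar b}\,\partial z^a\partial\bar z^b-\frac12|\partial\xi|^2+\lambda\frac W{W_0}\Big].
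\end{equation}
The three-form equation gives $e^{-\psi}*H=P$ with $P$ constant. We eliminate $H$ and pass to the Einstein frame $G=e^{2\psi}G_E$. The terms $R+(\partial\psi)^2$ become $R_E-(\partial\psi)^2$, and the potential is
\begin{equation}
V=\tfrac12P^2e^{4\psi}-\lambda\frac W{W_0}\,e^{2\psi}.
\end{equation}
It is stationary at $W=W_0$ and $e^{2\psi_0}=\lambda/P^2$. The string coupling can therefore be made as small as we wish by increasing $P$, with no change in $\Lambda$ or $m_{KK}$ in string units.

At the stationary point $e^{-2\psi_0}V=-\lambda/2$ and $e^{-2\psi_0}\partial_\psi^2V=4\lambda$. The mixed derivatives vanish because $dW=0$. In string-frame units the first value gives the Einstein-Hilbert Lagrangian $R-2\Lambda$ with $\Lambda=-\lambda/4$, in agreement with (\ref{exact}). The second gives $m_\psi^2=2\lambda$. Comparing (\ref{hess}) with the kinetic terms in (\ref{red}), we find $m_\sigma^2=m_z^2=2\lambda$ and $m_\xi^2=-\lambda$. Since $L^2=4/\lambda$,
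\begin{equation}
m_\psi^2L^2=m_\sigma^2L^2=m_z^2L^2=8,\qquad m_\xi^2L^2=-4,
\end{equation}
up to corrections that vanish at large $Q$.

The $h^{1,1}-1$ modes $\xi$ violate the Breitenlohner-Freedman bound $m^2L^2\geq-1$ \cite{BF}. The metric moduli are therefore stable precisely when $h^{1,1}=1$. In that case the dilaton, the volume and all complex structure moduli are massive, and their dual dimensions tend to $\Delta=4$. The same value occurs for seven of the eight scalars in \cite{TW}. The harmonic modes of $B$ on $X$ do not enter $H$ and stay massless in perturbation theory, as do the moduli of the torus.

\section{Concluding remarks}

We have constructed an infinite family of bosonic string vacua in which the cosmological constant is a linear function of the Virasoro central charge to all loop orders. The dilaton is fixed by its own potential. The cosmological constant is parametrically below both the string scale and the Kaluza-Klein scale, so the three-dimensional Einstein description is justified. The result is consistent with \cite{GSVW}, because the curvature-squared term is essential. This term is nevertheless under control: it competes with a dilute flux, and every further correction carries an extra power of $1/Q$.

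The construction has definite limits. It is perturbative in $\ap$. Truncating the series gives smooth backgrounds that solve the equations to any prescribed order, but we do not claim convergence, and we have not included world-sheet instantons. The cosmological constant is negative and three-dimensional.

Finally, as in \cite{nik}, we work at string tree level with the bosonic string as a model. Its tachyon is set to zero, and our statements about masses do not cover the tachyon or its Kaluza-Klein modes. The vacua of \cite{TW} have the advantage of supersymmetry. Our argument does not carry over directly to the type II string, which has no two-loop curvature term, or to the heterotic string, where the Bianchi identity constrains that term.

\end{document}
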